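\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{float,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\mco}{{\rm mco}}
\newcommand{\opt}{{\rm opt}}
\newcommand{\cl}{{\rm cl}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\defproblem}[4]{\par\medskip\noindent\fbox{\begin{minipage}{.95\textwidth}{\sc #1}\\ {\bf Input:} #2\\ {\bf #3:} #4\end{minipage}}\par\medskip}

\title{An Approximation Scheme for Component Order Connectivity in Directed Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Directed Component Order Connectivity problem (DCOC) asks whether $k$ vertices can be deleted from a digraph so that every strong component has at most $\ell$ vertices. With parameter $k$ it is W[1]-hard, although Bang-Jensen, Eiben, Gutin, Wahlstr\"om and Yeo (2020) showed that it is fixed-parameter tractable on semicomplete digraphs. We prove that an arbitrarily small relative error in $\ell$ removes the hardness on all digraphs. In randomized time $O^*(2^{O(k\log^*k)}\varepsilon^{-O(k)})$ one can delete at most $k$ vertices so that the size of the largest strong component is within a factor $1+\varepsilon$ of the optimum. This holds even if size is measured by an arbitrary monotone submodular function, and for undirected graphs the factor $\log^*k$ disappears. For submodular functions we prove an unconditional lower bound of $\varepsilon^{-\Omega(k)}$ oracle queries. Finally, we reduce DCOC to $2^{O(k)}\ell^k$ instances of Directed Feedback Vertex Set per compression step. This improves the exact bound $O^*(2^{O(k)}\ell^kk!)$ of Bang-Jensen et al.\ to $O^*(2^{O(k\log^*k)}\ell^k)$.
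\end{abstract}

\section{Introduction}

A network is vulnerable if the loss of a few nodes leaves only small groups of nodes able to communicate with each other. In a directed network these groups are the strong components. Writing $\mco(D)$ for the number of vertices in a largest strong component of a digraph $D$, we arrive at the following problem.

\defproblem{Directed Component Order Connectivity (DCOC)}{A digraph $D$ with $n$ vertices and positive integers $k$ and $\ell$.}{Question}{Is there a set $X$ of at most $k$ vertices with $\mco(D-X)\le\ell$?}

For $\ell=1$ this is {\sc Directed Feedback Vertex Set} (DFVS). For $\ell$ proportional to $n$ it is the problem of finding a balanced separator.

Drange, Dregi and van 't Hof \cite{DDH} solved the undirected problem in time $O^*(2^{O(k\log(\ell+1))})$ and proved that it is W[1]-hard with parameter $k$. G\"oke, Marx and Mnich \cite{GMM} showed that DCOC is fixed-parameter tractable (FPT) with parameter $\ell+k$. Their running time was improved by Neogi et al.\ \cite{NRSS} and by Bang-Jensen et al.\ \cite{BEGWY}, the latter obtaining $O^*(2^{O(k)}\ell^kk!)$. For large $\ell$ these bounds offer little over trying all sets $X$. Bang-Jensen et al.\ eliminated the dependence on $\ell$ for semicomplete digraphs, but W[1]-hardness rules this out in general unless FPT${}={}$W[1].

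It is therefore natural to ask what can be approximated when only one of $k$ and $\ell$ is the parameter. Lee \cite{Lee} raised this question for undirected graphs and treated the parameter $\ell$. For the parameter $k$, results are known in the range of balanced separators. Feige and Mahdian \cite{FM}, for graphs, and Anand et al.\ \cite{ALLS}, for digraphs, find $k$ vertices whose deletion leaves components of order at most $\ell+\delta n$. The exponent in their running times grows at least as $k/\delta^2$. To obtain components of order $O(\ell)$ in this way one needs $\delta=O(\ell/n)$, which puts $(n/\ell)^2$ into the exponent.

Our main result (Theorem~\ref{thm:main}) is an approximation scheme with parameter $k$ that covers every $\ell$ and every digraph. It also allows a general notion of size. A {\bf size function} is a monotone submodular function $f$ from vertex sets to non-negative integers with $f(\emptyset)=0$. Examples are the number of vertices, their total weight, and the number of distinct resources to which they have access. Let $\mco_f(D)$ be the largest value of $f$ on a strong component of $D$.

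\defproblem{Min-Max Strong Component}{A digraph $D$, a size function $f$ given by a value oracle, and an integer $k$.}{Task}{Find a set $X$ of at most $k$ vertices that minimizes $\mco_f(D-X)$.}

We give a randomized $(1+\varepsilon)$-approximation algorithm for this problem with running time
\[O^*\big(2^{O(k\log^*k)}\,\varepsilon^{-O(k)}\big).\]
It never deletes more than $k$ vertices. With $\varepsilon=1/(\ell+1)$ it decides exactly whether the optimum is at most $\ell$, so the scheme contains DCOC, its weighted version and DFVS as special cases. For fixed $\varepsilon$ it matches the bound $O^*(2^{O(k\log^*k)})$ for DFVS, recently obtained by Lokshtanov, Ramanujan and Saurabh \cite{LRS} in place of the factorial bound of Chen et al.\ \cite{CLLOR}.

The dependence on $\varepsilon$ is optimal up to the constant in the exponent: $\varepsilon^{-\Omega(k)}$ oracle queries are necessary for small $\varepsilon$, even on undirected graphs (Theorem~\ref{thm:lower}). This bound needs no complexity hypothesis. On undirected graphs our running time is $O^*((2/\varepsilon)^{O(k)})$, so the two bounds match.

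Bang-Jensen et al.\ pointed to DFVS as an obstacle to improving their exact algorithm. We show that it is the only obstacle to removing the factor $k!$: any algorithm for DFVS yields one for DCOC that is slower by a factor $O^*(2^{O(k)}\ell^k)$. Table~\ref{tab} collects the upper bounds.

\begin{table}[H]
\caption{Running times, with polynomial factors omitted}\label{tab}
\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
graphs & component size & running time & reference\\ \hline
undirected & $\ell$ & $2^{O(k\log(\ell+1))}$ & \cite{DDH}\\
directed & $\ell$ & $2^{O(k)}\ell^kk!$ & \cite{BEGWY}\\
directed & $\ell$ & $2^{O(k\log^*k)}\ell^k$ & Theorem~\ref{thm:exact}\\
undirected & $(1+\varepsilon)\ell$ & $(2/\varepsilon)^{O(k)}$ & Theorem~\ref{thm:main}\\
directed & $(1+\varepsilon)\ell$ & $2^{O(k\log^*k)}\varepsilon^{-O(k)}$ & Theorem~\ref{thm:main}\\ \hline
\end{tabular}
\end{center}
\end{table}

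The main new tool is Lemma~\ref{lem:local}, which approximately cuts off one strong component of an unknown solution. Its use of sampling is in the spirit of \cite{BEGWY,FM}. To find an order in which to cut off the components, we adapt the pivot recursion of \cite{LRS}. That recursion keeps one canonical optimal solution unchanged throughout. This is impossible when cuts are only approximated, and we show how to do without it.

Section~\ref{sec:pre} fixes notation. Section~\ref{sec:exact} contains the reduction to DFVS. Section~\ref{sec:approx}, which does not depend on it, contains the approximation scheme and the lower bound. Open questions are in Section~\ref{sec:con}.

\section{Preliminaries}\label{sec:pre}

\subsection{Digraphs and Size Functions}

Digraphs have no loops, but auxiliary digraphs may have parallel arcs. An undirected graph is treated as a symmetric digraph, and a strong component is identified with its vertex set. For a vertex set $P$, let $d(P)$ be the number of arcs leaving $P$.

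A set function $g$ is {\bf submodular} if $g(P\cup P')+g(P\cap P')\le g(P)+g(P')$ for all $P,P'$. The function $d$ is submodular. For a size function $f$ we put $f(z\mid Q)=f(Q\cup\{z\})-f(Q)$. This number is non-negative and does not increase when $Q$ grows.

\subsection{Parameterized and Randomized Algorithms}

We refer to \cite{book} for parameterized complexity. The notation $O^*$ hides factors polynomial in $n$ and in the number of bits of the values of $f$. Logarithms are binary, $\log^*$ is the iterated logarithm, taken to be at least $1$, and $0<\varepsilon\le1$.

Our algorithms make random choices, some outcomes of which are declared {\bf correct} with respect to an unknown solution and the preceding history. A choice has {\bf price} $p$ if, given that history, it is correct with probability at least $2^{-p}$. Suppose that the prices add up to at most $p$ on every run whose choices are all correct. Then, by induction on the number of remaining choices, such a run occurs with probability at least $2^{-p}$.

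Guessing a bit has price $1$. We guess an integer $s\ge0$ by choosing it with probability $2^{-s-1}$, which has price $s+1$. Correct runs will take polynomial time. A run is abandoned if it exceeds this time or meets an undefined instruction, and every output is verified. Hence only correct runs need to be analysed.

We use Marx's important separators \cite{Marx} in the following form. It is obtained by following a random branch of the usual binary search tree of depth $2s$; see \cite[Theorem 8.36]{book} or \cite[Lemma 4.4]{LRS}.

\begin{lemma}\label{lem:imp}
Given a digraph $G$, disjoint vertex sets $A,B$ and an integer $s\ge0$, a randomized polynomial-time procedure either fails or returns a set $P$ with $A\subseteq P\subseteq V(G)\setminus B$ and $d(P)\le s$. If $R$ is any set with these two properties whose vertices are all reachable from $A$ in $G[R]$, then the procedure returns a superset of $R$ with probability at least $4^{-s}$.
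\end{lemma}

\section{DCOC with Parameter $\ell+k$}\label{sec:exact}

The algorithms of \cite{BEGWY,GMM} use iterative compression. Thus a set $W$ with $|W|\le k+1$ and $\mco(D-W)\le\ell$ is given, and after branching into $2^{k+1}$ cases one looks for a solution $X$ disjoint from $W$. Bang-Jensen et al.\ isolate the strong components of $D-X$ that meet $W$ by random sampling, and then all orders of these components are tried. We ask slightly more of the same sample. This lets us replace the rest of $D$ by acyclic gadgets and leave the ordering to an algorithm for DFVS.

\begin{lemma}\label{lem:red}
Given $D,k,\ell$ and $W$ as above, a randomized polynomial-time procedure either fails or constructs a digraph $D'$ with the following properties.
\begin{enumerate}
\item Any feedback vertex set of $D'$ of size at most $k$ yields a solution of $(D,k,\ell)$.
\item If $(D,k,\ell)$ has a solution $X$ disjoint from $W$, then with probability at least $e^{-2k-1}(\ell+1)^{-k}$ the digraph $D'$ is constructed and has such a feedback vertex set.
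\end{enumerate}
\end{lemma}

\begin{proof}
Form a set $K$ by choosing each vertex outside $W$ independently with probability $1/(\ell+1)$. The {\bf cells} are the strong components of $D-K$ that meet $W$. The {\bf blocks} are the strong components of the digraph obtained from $D$ by deleting all cells. Cells and blocks, together called parts, partition $V(D)$. A block avoids $W$ and so has at most $\ell$ vertices. We fail if a cell has more than $\ell$ vertices.

Represent each cell by one vertex, which we denote by both $u^-$ and $u^+$ for every $u$ in the cell. For each block $B$ create vertices $u^-,u^+$ for all $u\in B$, and a further vertex $x$ for each $x\in B\cap K$. Add the following arcs:
\begin{itemize}
\item $u^+v^-$, for every arc $uv$ of $D$ between different parts;
\item $u^-v^+$, if $u,v\in B\setminus K$ for a block $B$ and $v$ is reachable from $u$ in $D[B\setminus K]$, where $u=v$ is allowed;
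\item $u^-x$ and $xu^+$, for every block $B$, every $u\in B$ and every $x\in B\cap K$.
\end{itemize}
Only the vertices of $K$ may be deleted from $D'$. As usual, this is enforced by replacing every other vertex with $k+1$ copies.

Let $X'\subseteq K$ be a feedback vertex set of $D'$. Every walk from $u$ to $v$ inside a block that avoids $X'$ gives a path from $u^-$ to $v^+$ in $D'-X'$. Therefore a closed walk of $D-X'$ meeting two parts would give a closed walk of $D'-X'$. So each strong component of $D-X'$ lies in one part, and $X'$ is a solution.

For the second property, let $V_0$ be the union of the strong components of $D-X$ that meet $W$. Let $V_1$ be the union of the strong components of $D-V_0$ that meet $X$. Then $|V_0\cup V_1|\le(2k+1)\ell$. With at least the stated probability, $K$ contains $X$ and no other vertex of $V_0\cup V_1$. In this case the cells are strong components of $D-X$, and $B\cap K\subseteq X$ for every block $B$ that meets $X$.

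Now a path from $u^-$ to $v^+$ within the gadget of a block $B$ in $D'-X$ gives a walk from $u$ to $v$ in $D-X$. Indeed, if it passes through a vertex of $K\setminus X$, then $B$ avoids $X$, and $B$ is strongly connected. So a cycle of $D'-X$ would give a closed walk of $D-X$ meeting two parts. By the definitions of cells and blocks there is no such walk.
\end{proof}

We repeat Lemma~\ref{lem:red} $2^{O(k)}\ell^k$ times in each compression step, and a further $O(\log n)$ times to reduce the error. This gives the following result.

\begin{theorem}\label{thm:exact}
If DFVS can be solved in time $O^*(g(k))$ for a non-decreasing function $g$, then DCOC has a randomized algorithm with running time $O^*(2^{O(k)}\ell^kg(k))$ and success probability at least $2/3$. In particular, by \cite[Theorem 1]{LRS}, time $O^*(2^{O(k\log^*k)}\ell^k)$ suffices.
\end{theorem}

\section{Approximating DCOC with Parameter $k$}\label{sec:approx}

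We begin with an outline. Iterative compression provides at most $k+1$ terminals, and only strong components containing a terminal need to be made small. Fix an unknown solution, and consider a strong component $C$ that contains terminals and reaches no terminal outside itself. We want to cut off a superset of the set $R$ of vertices reachable from $C$, using no more deletions than the solution uses on $R$.

There are two difficulties. First, moving the cut away from $R$ may add far too much to $C$. Second, $R$ itself may be much larger than $\ell$, since it may contain many small strong components, and moving the cut may merge these with $C$. We handle both by growing a set around $C$ and stopping at random vertices along the way. A vertex outside $R$ makes progress in a flow computation. A vertex of $R\setminus C$ reaches no terminal, so it can be cut off by an important separator, as in the pushing arguments of \cite{CCHM,Marx}. If the solution uses $s$ deletions on $R$, each event can occur only $O(s)$ times. With probability $(\varepsilon/2)^{O(s+1)}$ we never stop in $C$ and always stop soon outside it. The set that we have grown is then small.

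We work with arc deletions. Throughout Lemmas~\ref{lem:basic}--\ref{lem:order} we are given a digraph $G_0$, a size function $f$, a set $W_0$ of terminals, and numbers $k$ and $\ell>0$. There is an unknown set $X$ of at most $k$ arcs such that $\mco_f(G_0-X)\le\ell$. We write $C(v)$ for the strong component of $G_0-X$ that contains $v$. These sets never change.

The algorithm maintains an induced subgraph $G$ of $G_0$, initially $G_0$, with terminal set $W=W_0\cap V(G)$. For $A,P\subseteq V(G)$, let
\begin{itemize}
\item $R(A)$ be the set of vertices reachable from $A$ in $G-X$, including $A$;
\item $x(P)$ be the number of arcs of $X$ that are in $G$ and have their tails in $P$.
\end{itemize}
Like $d$, these refer to the current digraph $G$. Note that $d(R(A))\le x(R(A))$.

To {\bf peel} a set $P$ is to add the arcs leaving $P$ to an output set $Y$ and then delete $P$ from $G$. The heads of these arcs are called {\bf ports}, and we count one port per arc. The peeling is {\bf legal} if $d(P)\le x(P)$ and either $P\cap W=\emptyset$ or $f(P)\le(1+\varepsilon)\ell$.

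The arcs counted by $x(P)$ disappear when $P$ is peeled, so $|Y|\le k$ after any sequence of legal peelings. In $G_0-Y$, an arc leaving a peeled set can only enter a set peeled earlier. Thus every strong component of $G_0-Y$ that meets a peeled set is contained in it. Our goal is therefore to delete all terminals by legal peelings.

We first record three simple operations. The second is taken from \cite{LRS}.

\begin{lemma}\label{lem:basic}\leavevmode
\begin{enumerate}
\item Given $A$ with $R(A)\cap W=\emptyset$, at price $O(1+x(R(A)))$ we can legally peel a superset of $R(A)$ that contains no terminal. This creates at most $x(R(A))$ ports.
\item Given a terminal $c$, we can determine $R(c)\cap W$ at price $O(x(R(c))+|R(c)\cap W|)$.
\item Suppose that $R$ was equal to $R(A)$ at an earlier moment, for a known set $A$, and that $p$ ports have been created since. At price $p$ we can find a set $A'$ with $R(A')=R\cap V(G)$.
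\end{enumerate}
\end{lemma}

\begin{proof}
(1) Guess $d(R(A))$ and apply Lemma~\ref{lem:imp} with $B=W$. The resulting set $P\supseteq R(A)$ satisfies $d(P)\le d(R(A))\le x(R(A))\le x(P)$.

(2) Temporarily add a vertex $t$ and one arc from each terminal to $t$. Now $R(c)$ has $s\le x(R(c))+|R(c)\cap W|$ leaving arcs. Guess $s$ and apply Lemma~\ref{lem:imp} with $A=\{c\}$ and $B=\{t\}$. We obtain a superset of $R(c)$ with at most $s$ terminals, and guess which of them lie in $R(c)$.

(3) Guess which of the $p$ ports lie in $R$. Let $A'$ consist of these ports and the vertices of $A$, omitting any that have been deleted. Clearly $R(A')\subseteq R$. Conversely, let $v\in R\cap V(G)$, and take a path from $A$ to $v$ that avoided $X$ at the earlier moment. If none of its vertices has been deleted, then $v\in R(A')$. Otherwise the successor of its last deleted vertex is one of the $p$ ports and lies in $R$, and again $v\in R(A')$.
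\end{proof}

The next lemma is the heart of the algorithm.

\begin{lemma}\label{lem:local}
Suppose we are given a non-empty set $T$ of terminals, contained in one strong component $C$ of $G_0-X$, with $R(T)\cap W=T$. Let $s=x(R(T))$. At price $O((s+1)\log(2/\varepsilon))$ we can perform legal peelings that delete all of $R(T)$ and no terminal outside $T$.
\end{lemma}

\begin{proof}
Let $R$ be the set $R(T)$ and $G'$ a copy of $G$, both taken at the start. Later peelings change $G$ but not $R$ or $G'$. A vertex of $R$ that reaches a terminal in $G-X$ lies on a walk from $T$ to $T$ in $G_0-X$, and hence in $C$. Thus at all times
\begin{equation}\label{eq:dead}
R(z)\subseteq R\quad\text{and}\quad R(z)\cap W=\emptyset\qquad\text{for every }z\in(R\setminus C)\cap V(G).
\end{equation}

\subparagraph*{Algorithm.}
Guess $s$ and put $\rho=(3s+1)/\ell$. We maintain a vertex set $S$ of $G'$, an arc set $F$, a vertex set $Q$, and a family $\cP$ of arc-disjoint paths in $G'-F$ that start in $S$. Paths with no arcs are allowed. Initially $S=T$, and $F$, $Q$ and $\cP$ are empty.

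For $B\supseteq S$, let $\cl(B)$ be the set of vertices reachable from $B$ in the residual digraph, which is obtained from $G'-F$ by reversing the arcs used by $\cP$. Call $S$ {\bf finished} if $\cl(S)=S$ and $S\cap V(G)\subseteq Q$.

To {\bf test} a vertex $z\notin Q$, raise an {\bf alarm} with probability $1-e^{-\rho f(z\mid Q)}$, and add $z$ to $Q$ if there is no alarm.\footnote{Computing these probabilities to polynomially many bits changes the success probability negligibly.} Repeat the following round.

\begin{enumerate}
\item Peel the set of vertices that reach no terminal in $G$. This is legal, since no arc leaves that set.
\item If $S$ is not finished, put $B=S$. If $S$ is finished and no arc of $G'-F$ leaves it, leave the loop. Otherwise choose an arc $e$ of $G'-F$ leaving $S$, and let $B$ consist of $S$ and the head of $e$.
\item Test the vertices of $(\cl(B)\cap V(G))\setminus Q$ one by one until there is an alarm. If there is none, put $S=\cl(B)$ and end the round.
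\item If there is an alarm at $z$, guess which of the following cases holds.
\begin{enumerate}
\item $z\in R$. Apply Lemma~\ref{lem:basic}(1) to $\{z\}$.
\item $z\notin R$ and $B\setminus S\subseteq R$. Put $S=B$ and augment $\cP$ along a residual path from $B$ to $z$. The new family has the old end vertices, with their multiplicities, and one additional end $z$.
\item $z\notin R$ and $B\setminus S\not\subseteq R$. Add $e$ to $F$ and remove the path containing $e$ from $\cP$.
\end{enumerate}
\end{enumerate}
In case (c) the arc $e$ is defined, and it lies on a path of $\cP$ because $\cl(S)=S$.

\subparagraph*{The Random Tests.}
The exponential distribution is memoryless, so the tests may be generated as follows. Draw independent exponential variables $E_0,E_1,\dots$ of rate $\rho$. Start one counter at $E_0$ for the vertices of $C$, and another at $E_1$ for all other vertices. A test of $z$ subtracts $f(z\mid Q)$ from the corresponding counter, and there is an alarm if the result is negative. That counter is then reset to a fresh variable; the second counter uses $E_2,E_3,\dots$ in turn.

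Declare the draw correct if $E_0>\ell$ and $E_i\le\varepsilon\ell/(3s+1)$ for $1\le i\le3s+1$. This has probability
\[e^{-(3s+1)}(1-e^{-\varepsilon})^{3s+1}\ge(\varepsilon/2e)^{3s+1}.\]
Since $f(z\mid Q)\le f(z\mid Q\cap C)$, the amounts subtracted from the first counter, up to and including its first alarm, add up to at most $f(C)\le\ell$. So there is never an alarm in $C$. In particular, $z\in R\setminus C$ in case (a), and Lemma~\ref{lem:basic}(1) applies by \eqref{eq:dead}.

\subparagraph*{The Number of Alarms.}
In case (a) the vertex $z$ reaches a terminal in $G$, by Step 1, but not in $G-X$. Hence $x(R(z))\ge1$. The arcs counted here are among the $s$ arcs counted at the start, and they disappear in the peeling. So case (a) occurs at most $s$ times. These peelings have total price $O(s)$ and create at most $s$ ports.

For $P\subseteq V(G')$, let $g(P)$ be the number of arcs of $G'-F$ leaving $P$ plus the number of paths of $\cP$ ending in $P$. This function is submodular, and
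\begin{equation}\label{eq:flow}
g(P)\ge|\cP|=g(\cl(B))\qquad\text{whenever }P\supseteq S\text{ and }B\supseteq S.
\end{equation}
The inequality holds because each path ends in $P$ or leaves it. The equality holds because all arcs of $G'-F$ leaving $\cl(B)$ are used by $\cP$, and no arc entering it is used.

We claim that the following hold throughout.
\begin{enumerate}
\item[(I1)] No arc of $F$ has its head in $R$.
\item[(I2)] $(S\setminus R)\cap V(G)\subseteq Q$.
\item[(I3)] $g(R\cup S)+|F|\le s$.
\end{enumerate}
The first two are immediate from the description of a round. The third holds at the start, as $d(R)\le s$, and case (a) does not affect it. In a round without an alarm, submodularity and \eqref{eq:flow} give
\[g(R\cup\cl(B))\le g(R\cup S)+g(\cl(B))-g\big((R\cup S)\cap\cl(B)\big)\le g(R\cup S).\]
In case (b) the set $R\cup S$ does not change. The new end $z$ lies in $V(G)\setminus(R\cup Q)$, so it is outside $R\cup S$ by (I2), and $g(R\cup S)$ does not change either. In case (c) the arc $e$ leaves $R\cup S$, so $g(R\cup S)$ drops by at least one while $|F|$ grows by one. This proves the claim.

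By \eqref{eq:flow} and (I3) we have $|\cP|+|F|\le s$. Case (b) increases this sum by one. Case (c) preserves the sum and increases $|F|$. So each occurs at most $s$ times, and there are at most $3s$ alarms in all.

A round without an alarm leaves $S$ finished, and a second such round in succession enlarges $S$. Hence the loop ends after polynomially many rounds.

\subparagraph*{The Last Peeling.}
The value $f(Q)$ is the sum of the amounts subtracted in tests without an alarm. The vertices of $C$ contribute at most $\ell$. The others contribute at most $E_1+\dots+E_{3s+1}\le\varepsilon\ell$. When the loop ends, $S$ is finished, and so
\[f(S\cap V(G))\le f(Q)\le(1+\varepsilon)\ell.\]
Moreover $R\subseteq S$. Indeed, each vertex of $R$ is reachable from $T$ in $G'[R]$, which contains no arc of $F$ by (I1), and no arc of $G'-F$ leaves $S$.

Use Lemma~\ref{lem:basic}(3) to find $A'$ with $R(A')=R\cap V(G)$. Guess $d(R(A'))$ and apply Lemma~\ref{lem:imp} in $G$ to $A'$ and $(W\setminus T)\cup(V(G)\setminus S)$. At price $O(s+1)$ this gives a set $P$ with
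\[R\cap V(G)\subseteq P\subseteq S,\qquad P\cap W=T,\qquad d(P)\le d(R(A'))\le x(P).\]
Peeling $P$ is legal and completes the proof.
\end{proof}

It remains to supply sets $T$ for Lemma~\ref{lem:local}. For a terminal $c$, let
\[h(c)=|(R(c)\cap W)\setminus C(c)|.\]
Peeling never increases $h(c)$. If a terminal $c'$ lies in $R(c)\setminus C(c)$, then it reaches no vertex of $C(c)$. So every terminal counted by $h(c')$ is counted by $h(c)$, as is $c'$ itself, and
\begin{equation}\label{eq:h}
h(c')<h(c).
\end{equation}
As in \cite{LRS}, we guess $h(c)$ only for a few pivots, each of which reaches enough terminals to pay for the guess. Our peelings can destroy paths of $G-X$ between surviving vertices, which calls for two changes. The pivots are guessed as we go, rather than in advance. Also, ports are used to delete everything that a pivot once reached, so that no arc pays twice at the same depth of the recursion.

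\begin{lemma}\label{lem:order}
Suppose we are given $b_0\le|W_0|$ such that initially $h(c)\le b_0$ for all terminals $c$. Then all terminals can be deleted by legal peelings at price
\[O\big((k+|W_0|)(\log^*b_0+\log(2/\varepsilon))\big).\]
\end{lemma}

\begin{proof}
We describe a procedure ${\rm Clear}(U,b)$ and call ${\rm Clear}(W_0,b_0)$. The procedure assumes that $R(U)\cap W=U$ and that $h(c)\le b$ for all $c\in U$. It deletes the terminals of $U$ and no others. If $U$ is empty, it returns at once.

\subparagraph*{Algorithm.}
Put $\theta=\lceil\log(b+1)\rceil$, and let $h_0$ denote $h$ at the start of the call. Scan the pairs $(a,c)\in\{0,\dots,b\}\times U$ in order of increasing $a$. Select each pair with probability $1/(b+2)$. The correct choice is to select it exactly when $a=h_0(c)$, the terminal $c$ is still present, and currently $h(c)\ge\theta$. A selected terminal $c$ is a {\bf pivot}, and it is treated immediately as follows.
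\begin{enumerate}
\item Let $R_c$ be the current set $R(c)$. Find $Z=R_c\cap W$ by Lemma~\ref{lem:basic}(2), and guess its subset $T=Z\cap C(c)$.
\item Call ${\rm Clear}(Z\setminus T,\theta-1)$.
\item Apply Lemma~\ref{lem:local} to $T$.
\item Delete what remains of $R_c$ by Lemma~\ref{lem:basic}(3) followed by Lemma~\ref{lem:basic}(1).
\end{enumerate}
After the scan, call ${\rm Clear}(U\cap W,\theta-1)$.

\subparagraph*{Correctness.}
We have $Z\subseteq U$. A terminal $c'\in Z\setminus T$ reaches no vertex of $C(c)$, so it reaches only terminals of $Z\setminus T$. It was also reachable from $c$ at the start of the call, so $h_0(c')<h_0(c)$ by \eqref{eq:h}. Thus the pair $(h_0(c'),c')$ has been scanned. It was not selected, since $c'$ is still present, and therefore $h(c')<\theta$. This verifies the assumptions of the call in Step 2.

After Step 2 the terminals left in $R_c$ are exactly those of $T$, so Step 3 applies. After Step 3 there are none, so Step 4 applies. Every terminal of $U$ that survives the scan has $h<\theta$ and reaches only terminals of $U$, as the last call requires.

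If $b=0$, then $\theta=0$ and all recursive calls have empty sets. Otherwise $\theta-1=\lfloor\log b\rfloor$. So the recursion has depth $O(\log^*b_0)$.

\subparagraph*{Price.}
Not selecting a pair has price $\log(1+1/(b+1))\le2/(b+1)$. Selecting a pair has price $\log(b+2)\le\theta+1$, and leads to the deletion of at least $\theta+1$ terminals of $U$. Hence the scan has price at most $3|U|$. Calls at the same depth have disjoint sets $U$.

For a pivot $c$, let $m_c=x(R_c)+|Z|$, evaluated in Step 1, and let $p_c$ be the number of ports created during its treatment. Steps 1 and 4 have price $O(m_c+p_c)$. Treatments of pivots at the same depth do not overlap in time, and each deletes all arcs and terminals counted by its $m_c$. Hence, at each depth, $\sum m_c\le k+|W_0|$ and $\sum p_c\le k$. The scans and Steps 1 and 4 therefore have price $O(k+|W_0|)$ per depth.

Finally, an application of Lemma~\ref{lem:local} deletes at least one terminal, as well as the $s$ arcs that determine its price. So all executions of Step 3, at all depths together, have price $O((k+|W_0|)\log(2/\varepsilon))$.
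\end{proof}

We can now prove the main result. Let $\opt$ be the minimum of $\mco_f(D-X)$ over all sets $X$ of at most $k$ vertices.

\begin{theorem}\label{thm:main}
There is a randomized algorithm that, given $D$, $f$, $k$ and $\varepsilon$, runs in time $O^*(2^{O(k\log^*k)}\varepsilon^{-O(k)})$ and returns a set $X$ of at most $k$ vertices such that, with probability at least $2/3$,
\[\mco_f(D-X)\le(1+\varepsilon)\,\opt.\]
For undirected graphs the running time is $O^*((2/\varepsilon)^{O(k)})$.
\end{theorem}

\begin{proof}
By binary search it suffices to solve the following task with sufficiently small error probability. Given an integer $\ell$, either fail or find at most $k$ vertices whose deletion leaves $\mco_f\le(1+\varepsilon)\ell$, where failure is an error if $\opt\le\ell$. So assume that $|X^*|\le k$ and $\mco_f(D-X^*)\le\ell$.

Every vertex $v$ with $f(\{v\})>\ell$ belongs to $X^*$. Delete these vertices and decrease $k$ accordingly. If $\ell=0$, then $f$ vanishes on what remains and we are done. Assume $\ell>0$.

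Let $D_i$ be the subgraph induced by the first $i$ vertices $v_1,\dots,v_i$. Starting with $X_0=\emptyset$, we compute sets $X_i$ with $|X_i|\le k$ and $\mco_f(D_i-X_i)\le(1+\varepsilon)\ell$. Each step is compared with $X^*$, so the error does not accumulate.

Given $X_{i-1}$, construct $G_0$ from $D_i$ by replacing each vertex $v$ with an arc $v^-v^+$ and each arc $uv$ with $k+1$ parallel arcs $u^+v^-$. Give a set $P\subseteq V(G_0)$ the size $f(\{v:v^-\in P\})$, which defines a size function. Put
\[W_0=\{v^-:v\in X_{i-1}\cup\{v_i\}\},\qquad X=\{v^-v^+:v\in X^*\cap V(D_i)\}.\]
A strong component of $G_0-X$ is a single vertex or corresponds to a strong component of $D_i-X^*$. In both cases its size is at most $\ell$.

Apply Lemma~\ref{lem:order} with $b_0=|W_0|\le k+1$. In polynomial time, and with probability at least $2^{-O(k\log^*k)}\varepsilon^{O(k)}$, we get a set $Y$ of at most $k$ arcs such that every strong component of $G_0-Y$ meeting $W_0$ has size at most $(1+\varepsilon)\ell$.

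Let $X_i=\{v:v^-v^+\in Y\}$, and consider a strong component $C$ of $D_i-X_i$ with at least two vertices. If $C$ avoids $X_{i-1}\cup\{v_i\}$, then it lies in a strong component of $D_{i-1}-X_{i-1}$. Otherwise $\{v^-,v^+:v\in C\}$ contains a terminal, and it is strongly connected in $G_0-Y$ because $Y$ cannot contain $k+1$ parallel arcs. In both cases $f(C)\le(1+\varepsilon)\ell$. Single vertices have size at most $\ell$, so $X_i$ is as required. We can verify $X_i$ in polynomial time, and independent repetition gives the first bound.

If $D$ is undirected, begin each step by guessing which vertices of $X_{i-1}\cup\{v_i\}$ belong to $X^*$. Put them into $X_i$, delete them, and decrease the budget. Now a terminal of $G_0-X$ that reaches another terminal lies in the same strong component. So Lemma~\ref{lem:order} applies with $b_0=0$.
\end{proof}

We finish the section with lower bounds. Already for $f(S)=|S|$, the running time cannot have the form $g(k)(n/\varepsilon)^{O(1)}$ unless FPT${}={}$W[1]. Indeed, taking $\varepsilon=1/(n+1)$ solves the exact problem, which is W[1]-hard \cite{DDH}. For general size functions we obtain a stronger bound unconditionally. The proof hides a set of slightly smaller rank in a uniform matroid, a method used by Svitkina and Fleischer \cite{SF}.

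\begin{theorem}\label{thm:lower}
Let $k$ be a positive multiple of $8$ and let $\varepsilon\le1/16$. There is an undirected graph on $O(k/\varepsilon)$ vertices with the following property. Every randomized algorithm that finds a $(1+\varepsilon)$-approximate solution on this graph with probability at least $2/3$, for every size function, makes at least $\frac13(16\varepsilon)^{-k/4}-1$ oracle queries in the worst case.
\end{theorem}

\begin{proof}
Put $t=k/2$, $q=\lfloor1/(4\varepsilon)\rfloor$, $\alpha=tq$ and $\beta=\alpha-t/4$. Then $\beta\le(1-\varepsilon)\alpha$, so $(1+\varepsilon)\beta<\alpha$. Take two cliques with $k+1$ vertices each and $k$ paths with $q+1$ vertices each, all disjoint. Join the first vertex of each path to all of the first clique, and the last vertex to all of the second. Let $M$ be the set of path vertices, and let $f_0(S)=\min\{\alpha,|S\cap M|\}$.

Deleting a set $X$ of at most $k$ vertices always leaves a component on which $f_0$ equals $\alpha$. If $X$ meets every path, it has exactly one vertex on each, and two components share the other $2\alpha$ path vertices. Otherwise the remains of the two cliques lie in one component. At least $t$ paths lose at most one vertex, and each of them contributes at least $q$ vertices to that component.

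For $y\in\{0,\dots,q\}^t$, let $X_y$ consist of vertex number $y_i+1$ of path $2i-1$ and vertex number $q-y_i+1$ of path $2i$, for $1\le i\le t$. Let $L_y$ and $L'_y$ be the sets of path vertices before and after $X_y$. Both have $\alpha$ elements. Define
\[f_y(S)=\min\big\{\alpha,\ \min\{\beta,|S\cap L_y|\}+\min\{\beta,|S\cap L'_y|\}+|S\cap X_y|\big\}.\]
This is the rank function of a truncated partition matroid, and hence a size function. The set $X_y$ shows that its optimum is at most $\beta$.

All these functions depend only on $S\cap M$, so consider $S\subseteq M$. Say that $S$ {\bf exposes} $y$ if $f_y(S)\ne f_0(S)$. In that case $f_y(S)<\alpha$, and $|S\cap L|>\beta$ for some $L\in\{L_y,L'_y\}$. As $\beta\ge t/4$, it follows that $|S\setminus L|<t/4$. Also $|L\setminus S|<t/4$, so $|S\triangle L|<t/2$.

Greedily choose a set $\Gamma\subseteq\{0,\dots,q\}^t$ in which any two vectors differ in at least $t/2$ coordinates. Each choice excludes at most $2^t(q+1)^{t/2}$ vectors, so
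\[|\Gamma|\ge\big((q+1)/4\big)^{t/2}\ge(16\varepsilon)^{-k/4}.\]
For distinct $y,z\in\Gamma$ we have $|L_y\triangle L_z|=|L'_y\triangle L'_z|=2\sum_i|y_i-z_i|\ge t$. Hence any set exposes at most two members of $\Gamma$.

Suppose an algorithm makes at most $N$ queries. Fix its random bits and run it on $f_0$. Its output leaves a component on which $f_0$ equals $\alpha$; regard this component as one further query. If none of these $N+1$ queries exposes $y$, then on $f_y$ the algorithm gives the same output, which has value $\alpha>(1+\varepsilon)\beta$. So it succeeds for at most $2(N+1)$ members of $\Gamma$. Averaging over the random bits gives $2(N+1)\ge\frac23|\Gamma|$.
\end{proof}

\section{Conclusions}\label{sec:con}

With parameter $k$ alone, the smallest achievable size of a largest strong component can be approximated to any fixed relative precision in FPT time. For undirected graphs and general size functions, Theorems~\ref{thm:main} and~\ref{thm:lower} match up to the constant in the exponent. For digraphs we have not removed the factor $\log^*k$. By Theorem~\ref{thm:exact}, a single-exponential algorithm for DFVS would remove it from the exact bound, but we know no such reduction for the approximation scheme. We also leave open whether the tests in Lemma~\ref{lem:local} can be derandomized within the same running time.

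\end{document}
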